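\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\pp}{\mathfrak p}
\newcommand{\qq}{\mathfrak q}
\newcommand{\GG}{\mathcal G}
\newcommand{\one}{\mathbf 1}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\epsilon}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}

\title[Stokes system with free boundary conditions]{Analytic semigroups for the Stokes system with free boundary conditions in Lipschitz domains}
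\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Stokes operator with free (traction or Neumann) boundary conditions in uniform Lipschitz domains, bounded or not. In dimensions two and three, it generates an analytic semigroup in solenoidal $L^p$-spaces for every $p\in[2,\infty]$. For finite $p$, a shift of it has a bounded $H^\infty$-calculus, which gives maximal $L^q$-$L^p$-regularity. No Helmholtz decomposition is assumed. In bounded domains, the results extend to $p\ge 4/3$ in the plane and to $p\ge 3/2$ in space, and both bounds are optimal. In dimension $N\ge4$, we reach the exponent $2N/(N-3)$.
\end{abstract}

\maketitle

\section{Introduction}

Let $N\ge2$, and let $\Omega\subset\R^N$ be a domain whose boundary $\Gamma$ is not empty. This paper deals with the Stokes system
\begin{equation}\label{1-1}
\begin{aligned}
u_t-\Delta u+\nabla\pp=f,\qquad \dv u&=0&&\text{in }(0,\infty)\times\Omega,\\
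u|_{t=0}&=u_0&&\text{in }\Omega
\end{aligned}
\end{equation}
under the free boundary conditions
\begin{equation}\label{1-2}
\big(\nabla u+\beta(\nabla u)^\top\big)\nu-\pp\,\nu=0\quad\text{on }(0,\infty)\times\Gamma.
\end{equation}
Here $u$ is the velocity, $\nabla u$ its Jacobian matrix, $\pp$ the pressure and $\nu$ the outer normal. The parameter $\beta\in(-1,1]$ is fixed. For $\beta=1$, condition \eqref{1-2} says that the boundary is free of stress, as in the linearization of free surface flows. For $\beta=0$, it is the usual outflow condition of computational fluid dynamics.

In a Lipschitz domain, \eqref{1-2} has to be understood through the form
\[ a(u,z):=\int_\Omega\big(\nabla u+\beta(\nabla u)^\top\big):\overline{\nabla z}\,dx .\]
We write $(\cdot,\cdot)$ for the inner product of $L^2(\Omega)$, $\|\cdot\|_p$ for the $L^p$-norm and $H^1_p$ for the Sobolev spaces, with the same notation for scalar and vector functions. Let
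\[ J_2(\Omega):=\{f\in L^2(\Omega):\dv f=0\text{ in }\Omega\},\]
and let $\PP$ be the orthogonal projection onto this space. For $p\in(1,\infty]$, we define $J_p(\Omega)$ as the closure of $J_2(\Omega)\cap L^p(\Omega)$ in $L^p(\Omega)$. In a bounded Lipschitz domain, it consists of all solenoidal $L^p$-fields (Lemma~\ref{div}). The form $a$ on $J_2(\Omega)\cap H^1_2(\Omega)$ defines a nonnegative self-adjoint operator $A=A_{2,\Omega}$ in $J_2(\Omega)$. With $\Sigma_\vartheta:=\{\lambda\ne0:|\arg\lambda|<\vartheta\}$, the basic question is for which $p$ we have
\begin{equation}\label{1-3}
|\lambda|\,\|(\lambda+A)^{-1}f\|_p\le C\|f\|_p\quad\big(f\in J_2(\Omega)\cap L^p(\Omega),\ \lambda\in\Sigma_\vartheta,\ |\lambda|\ge\lambda_0\big).
\end{equation}
If \eqref{1-3} holds, the resolvents extend to $J_p(\Omega)$. By density, $\lambda(\lambda+A)^{-1}f\to f$ in the sense of distributions as $\lambda\to+\infty$, for every $f\in J_p(\Omega)$. So the extensions are injective, and they are the resolvents of a closed operator $A_{p,\Omega}$.

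Our main result (Theorem~\ref{main}) establishes \eqref{1-3}, for all $\vartheta<\pi$ and in every uniform Lipschitz domain, in the range
\[ 2\le p\le\infty\quad(N=2,3),\qquad 2\le p<\tfrac{2N}{N-3}+\epsilon\quad(N\ge4).\]
For finite $p$, it also gives a bounded $H^\infty$-calculus and maximal $L^q$-$L^p$-regularity. In bounded domains, exponents below $2$ are covered as well (Theorem~\ref{bdd}). In the physical dimensions the answer is then complete: the set of $p\in(1,\infty]$ for which \eqref{1-3} holds in all bounded Lipschitz domains is $[\frac43,\infty]$ if $N=2$ and $[\frac32,\infty]$ if $N=3$ (Theorem~\ref{sharp}). For $N\ge4$, we do not claim that our range is optimal.

\medskip

For regular boundaries and $1<p<\infty$, problem \eqref{1-1}--\eqref{1-2} is well understood, see, e.g., \cite{GS91}, \cite{SS08}, and \cite{AT09}. Shibata \cite{Sh14} obtained maximal regularity in general uniform $W^{2-1/r}_r$-domains, $r>N$, provided that the weak Dirichlet problem for the Laplacian is uniquely solvable in $L^p$. This hypothesis may fail in smooth unbounded domains, see Remark~\ref{rem}.

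For Lipschitz domains, most of the literature concerns the no-slip condition $u=0$. There, Shen \cite{Shen12} proved the resolvent estimate for $|\frac1p-\frac12|<\frac1{2N}+\epsilon$, $N\ge3$, and Kunstmann and Weis \cite{KW17} obtained the $H^\infty$-calculus. The case $p=\infty$ was treated for regular domains in \cite{AG13} and \cite{AGH15}, for $C^1$-domains and planar Lipschitz domains in \cite{GengShen}, and recently for three-dimensional Lipschitz domains in \cite{Shen26}.

Much less was known for \eqref{1-2}. The $L^2$-theory in bounded Lipschitz domains is due to Mitrea, Monniaux, and Wright \cite{MMW11}, and the stationary problem was analyzed in \cite{MW12}. The closest earlier result is that of Tolksdorf \cite{T20}. He proved the resolvent estimate in bounded convex domains for $|\frac1p-\frac12|<\frac1N$ and $\beta\in(-1,\sqrt2-1)$, which leaves out the stress-free case. His treatment of the pressure relies on $H^2_2$-regularity, which is lost at reentrant corners. As far as we know, \eqref{1-3} was open in general Lipschitz domains, and for $p=\infty$ we know of no earlier result even in smooth bounded domains.

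Our starting point is the method by which Denk and Shibata \cite{DS19} treated the thermoelastic plate with free boundary conditions. They extend the data to $\R^N$, apply the whole space resolvent, and remove the defect by a boundary correction which is estimated in $\lambda$-dependent norms. Lower-order boundary terms are absorbed by a spare power of $\lambda$. Accordingly, we write
\begin{equation}\label{1-4}
(\lambda+A)^{-1}f=r_\Omega(\lambda-\Delta)^{-1}e_\Omega f+v_\lambda,
\end{equation}
where $e_\Omega$ is the extension by zero and $r_\Omega$ the restriction. The first term respects neither the boundary condition nor the constraint, but both defects are concentrated in a boundary layer of width $\ell=|\lambda|^{-1/2}$.

Solution operators like those in \cite{DS19} are not available in a Lipschitz domain. The new point is that, on scales $t\gg\ell$, the pressure itself is a lower-order boundary term. The free boundary condition controls $\pp$ in the layer, including its mean values, and harmonicity carries this control to the scale $t$ with a gain $(\ell/t)^\sigma$. The localization at a large multiple of $\ell$ is that of the Masuda--Stewart method \cite{St74}, which was combined with estimates for the harmonic pressure in \cite{AGH15}. The idea of obtaining a functional calculus by integrating the boundary correction in $\lambda$ goes back to Seeley \cite{Se71}.

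\section{The whole space resolvent}

Throughout, $\vartheta\in(0,\pi)$, $\lambda\in\Sigma_\vartheta$, $|\lambda|\ge1$, and $\ell:=|\lambda|^{-1/2}$. We set
\[ \delta(x):=\min\{\dist(x,\Gamma),1\},\qquad \Omega_t:=\{x\in\Omega:\delta(x)<t\}.\]
Constants may depend on $\Omega$, $\beta$, $\vartheta$ and the exponents, but not on $\lambda$ or on the scale $t$. In averages and convolutions, functions on $\Omega$ are extended by zero. The following norms separate local from global integrability.

\begin{definition}
For $p,r\in[1,\infty]$, $t>0$ and $x\in\R^N$, let
\[ M_{r,t}h(x):=|B(x,t)|^{-1/r}\|h\|_{L^r(B(x,t))},\qquad \|h\|_{p,r,t}:=\|M_{r,t}h\|_{L^p(\R^N)}.\]
\end{definition}

These norms increase with $r$, and $\|h\|_{p,p,t}=\|h\|_p$. They are translation invariant, so $\|k*h\|_{p,r,t}\le\|k\|_1\|h\|_{p,r,t}$. For $r\le p$, $r<\infty$ and $t\le T$, we have
\begin{equation}\label{2-1}
\|h\|_{p,r,T}\le2^{N/r}\|h\|_{p,r,t},\qquad \|h\|_{p,r,t}\le(T/t)^{N/r}\|h\|_{p,r,T}.
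\end{equation}
The second inequality is obvious. For the first, let $b_t$ be the $L^1$-normalized indicator function of $B(0,t)$, note that $b_T\le2^Nb_{2T}*b_t$, and apply Young's inequality in $L^{p/r}$.

The resolvent $R(\lambda):=(\lambda-\Delta)^{-1}$ in $\R^N$ is the convolution with a Bessel kernel $k_\lambda$. Put $\kappa_b(x):=\ell^{-1}|x|^{1-N}e^{-b|x|/\ell}$ for $b>0$. Then $\|\kappa_b\|_1$ does not depend on $\ell$, and there is $c=c(\vartheta)>0$ with
\begin{equation}\label{2-2}
|\lambda|\,|k_\lambda|+|\lambda|^{1/2}|\nabla k_\lambda|\le C\kappa_{6c}.
\end{equation}
In particular, $\lambda R(\lambda)$ and $\lambda^{1/2}\nabla R(\lambda)$ are uniformly bounded in $L^p(\R^N)$ for $1\le p\le\infty$.

\begin{lemma}\label{whole}
Let $f\in J_2(\Omega)$, $u_1:=r_\Omega R(\lambda)e_\Omega f$, and
\[ G_1:=\one_{\Omega_\ell}\big(|f|+|\lambda|\,|u_1|+|\lambda|^{1/2}|\nabla u_1|\big)+|\lambda|^{1/2}|\dv u_1|.\]
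Then $\|G_1\|_{p,r,\ell}\le C\|e^{-c\delta/\ell}f\|_{p,r,\ell}$ for all $p,r\in[1,\infty]$.
\end{lemma}

\begin{proof}
Let $x\in\Omega\setminus\Omega_\ell$. Choose $\zeta\in C_c^\infty(B(0,\delta(x)/2))$ with $0\le\zeta\le1$, $\zeta=1$ on $B(0,\delta(x)/4)$ and $|\nabla\zeta|\le C/\ell$. Since $\dv f=0$ in $\Omega$, the field $(\zeta k_\lambda)*f$ is solenoidal near $x$. So only the kernel $(1-\zeta)k_\lambda$ contributes to $\dv u_1(x)$. On its support we have $\kappa_{6c}\le e^{-c\delta(x)/\ell}\kappa_{2c}$. Hence \eqref{2-2} gives
\[ G_1(x)\le Ce^{-c\delta(x)/\ell}\big(|f|+\kappa_{2c}*|f|\big)(x).\]
In $\Omega_\ell$, this inequality follows directly from \eqref{2-2}. As $\delta$ is $1$-Lipschitz, we obtain $G_1\le C(h+\kappa_c*h)$ with $h:=e^{-c\delta/\ell}|f|$, and the claim follows.
\end{proof}

\section{The case of a uniform Lipschitz domain}

\begin{definition}\label{dom}
We call $\Omega$ a uniform Lipschitz domain if there are $r_0\in(0,1]$ and $L>0$ with the following property. For each $y\in\Gamma$ there are Cartesian coordinates with origin $y$ and an $L$-Lipschitz function $h\colon\R^{N-1}\to\R$ such that
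\[ \Omega\cap B(y,r_0)=\{x_N>h(x')\}\cap B(y,r_0).\]
\end{definition}

In this section, $\Omega$ is such a domain. We will use the standard facts
\begin{equation}\label{3-1}
|B(y,t)\setminus\Omega|\ge C^{-1}t^N\quad(y\in\Gamma),\qquad M_{1,t}\big(\one_\Omega(t/\delta)^{1/2}\big)\le C
\end{equation}
for $t\le r_0$. The second one and H\"older's inequality show that, for functions $h$ on $\Omega$,
\begin{equation}\label{3-2}
M_{r,t}\big((t/\delta)^\epsilon h\big)\le CM_{s,t}h\quad\big(r<s,\ 0<2\epsilon\le\tfrac1r-\tfrac1s\big).
\end{equation}
Since $a(w,w)\ge\frac{1+\beta}4\|\nabla w+(\nabla w)^\top\|_2^2$, Korn's second inequality yields
\begin{equation}\label{3-3}
|\lambda|\,\|w\|_2^2+\|\nabla w\|_2^2\le C\big|\lambda\|w\|_2^2+a(w,w)\big|\quad(w\in H^1_2(\Omega)).
\end{equation}
For $t\le r_0$, we fix $\chi_t\in C^\infty(\Omega)$ with $0\le\chi_t\le1$, $\chi_t=0$ in $\Omega_{t/4}$, $\chi_t=1$ in $\Omega\setminus\Omega_{t/2}$, and $|\nabla^j\chi_t|\le Ct^{-j}$ for $j=1,2$. The number $t_0>0$ depends only on $\Omega$ and will be decreased finitely many times.

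\begin{lemma}\label{div}
Let $t\le r_0/2$ and $s\in(1,\infty)$.

a) Let $B$ be a ball with center on $\Gamma$. For $g\in L^s(\Omega\cap B)$ there is $z\in H^1_s(\R^N)$, vanishing outside $B$, with $\dv z=g$ in $\Omega$ and $\|z\|_{H^1_s}\le C_B\|g\|_s$. If $B$ has radius $2t$, then $t^{-1}\|z\|_s+\|\nabla z\|_s\le C\|g\|_s$.

b) There is a bounded linear operator $\mathcal B_t\colon L^s(\Omega_t)\to H^1_s(\Omega)$, independent of $s$, which preserves boundedness of supports and satisfies $\dv\mathcal B_tg=g$ in $\Omega$.

c) The space $J_2(\Omega)\cap H^1_2(\Omega)$ is dense in $J_2(\Omega)$. If $\Omega$ is bounded, the solenoidal fields in $\bigcap_{r<\infty}H^1_r(\Omega)$ are dense among the solenoidal fields in $L^s(\Omega)$, and among those in $C(\overline\Omega)$.
\end{lemma}

\begin{proof}
a) Extend $g$ by a constant to $B\setminus\Omega$ in such a way that its mean over $B$ vanishes. By \eqref{3-1}, this increases the norm by a controlled factor. Now apply Bogovski\u\i's operator in the ball $B$ (\cite{Galdi}, Section~III.3).

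b) Let $\{y_j\}$ be a maximal $t$-separated subset of $\Gamma$. The balls $B(y_j,2t)$ cover $\Omega_t$ with bounded overlap. Split $g$ accordingly and add the fields from a).

c) Let $t=r_0/2$. Complete $\eta_0:=\chi_t$ to a smooth partition of unity $\{\eta_j\}$ on $\overline\Omega$, with bounded overlap and bounded gradients, such that each $\eta_j$, $j\ge1$, is supported in a ball of radius $r_0/2$ centered on $\Gamma$. Let $f$ be solenoidal. Mollify $\eta_0f$, and for $j\ge1$ mollify the translate $(\eta_jf)(x',x_N+\frac1n)$, all on a scale much smaller than $\frac1n$. The sum $f_n$ is smooth up to the boundary and belongs to $H^1_2(\Omega)$. We have $f_n\to f$ and $\dv f_n\to\sum_j\nabla\eta_j\cdot f=0$ in the norm under consideration, and $\dv f_n$ vanishes outside $\Omega_t$ for large $n$. So $f_n-\mathcal B_t\dv f_n$ is the required approximation. For the uniform norm, we use b) with $s>N$.
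\end{proof}

Let $\widehat H^1_0(\Omega)$ be the completion of $C_c^\infty(\Omega)$ with respect to $\|\nabla\cdot\|_2$, so that $J_2(\Omega)^\perp=\nabla\widehat H^1_0(\Omega)$. By \eqref{3-1} and Poincar\'e's inequality, its elements are functions in $H^1_{2,\mathrm{loc}}(\R^N)$ which vanish outside $\Omega$, and
\begin{equation}\label{3-4}
\|\psi\|_{L^2(\Omega_t)}\le Ct\|\nabla\psi\|_2\quad(\psi\in\widehat H^1_0(\Omega),\ t\le r_0/2).
\end{equation}

\begin{definition}
A harmonic function $\pp$ in $\Omega$ is called admissible if $\pp\in L^2(\Omega_t)$ and $\chi_t\pp\in\widehat H^1_0(\Omega)$ for all $t\le r_0/2$. Given $F_0,F_1,g\in L^2(\Omega)$, an admissible solution with these data is a pair of $v\in H^1_2(\Omega)$ and an admissible function $\pp$ such that
\begin{equation}\label{3-5}
\lambda(v,z)+a(v,z)-(\pp,\dv z)=(F_0,z)+(F_1,\nabla z),\qquad \dv v=g
\end{equation}
for all $z\in H^1_2(\Omega)$ with bounded support. We then write
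\[ E:=|\lambda|\,|v|+|\lambda|^{1/2}|\nabla v|,\qquad G:=|F_0|+|\lambda|^{1/2}(|F_1|+|g|).\]
\end{definition}

In a bounded domain, every harmonic $L^2$-function is admissible.

\begin{lemma}\label{press}
Let $f\in J_2(\Omega)$ and $u=(\lambda+A)^{-1}f$. Then there is $\pp$ such that $(u,\pp)$ is an admissible solution with data $(f,0,0)$.
\end{lemma}

\begin{proof}
The functional $\Lambda(z):=\lambda(u,z)+a(u,z)-(f,z)$ on $H^1_2(\Omega)$ vanishes on solenoidal fields. By Lemma~\ref{div} a), there is a unique $\pp$, square integrable on bounded subsets of $\Omega$, with $\Lambda(z)=(\pp,\dv z)$ for all $z$ with bounded support. Thus $\nabla\pp=f-\lambda u+\Delta u$, and $\pp$ is harmonic. Convolving this equation with a radial mollifier, we see that $\nabla\pp\in L^2(\Omega\setminus\Omega_t)$ for every $t\in(0,1)$.

Let $t\le r_0/2$. For $g\in L^2(\Omega_t)$ with bounded support, we have $(\pp,g)=\Lambda(\mathcal B_tg)$. Hence $\pp\in L^2(\Omega_t)$, and the identity extends to all $g\in L^2(\Omega_t)$. Now let $w\in J_2(\Omega)\cap H^1_2(\Omega)$. As $\chi_tw-\mathcal B_t(\nabla\chi_t\cdot w)$ is solenoidal, we get $\Lambda(\chi_tw)=(\pp,\nabla\chi_t\cdot w)$. On the other hand, a cut-off at infinity shows $\Lambda(\chi_tw)=-(\nabla\pp,\chi_tw)$. Therefore $(\nabla(\chi_t\pp),w)=0$. By Lemma~\ref{div} c), $\chi_t\pp$ differs from an element of $\widehat H^1_0(\Omega)$ by a constant. This constant is zero, since both functions vanish on $\Gamma$.
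\end{proof}

By \eqref{3-4}, for $h\in L^2(\Omega_{r_0/2})$ the equation $-\Delta Z=h$ has a unique solution $Z=\GG h\in\widehat H^1_0(\Omega)$. The operator $\GG$ is symmetric and preserves positivity. If $h\ge0$ is also bounded and $t\le r_0/10$, the boundary H\"older estimate gives
\begin{equation}\label{3-6}
Z(x)\le C\big(\delta(x)/t\big)^\alpha\big(M_{1,4t}Z(x)+t^2M_{\infty,4t}h(x)\big)\quad(x\in\Omega_t)
\end{equation}
with some $\alpha=\alpha(\Omega)\in(0,1]$. This is \cite{GT}, Theorem~8.27, combined with the mean value inequality for $Z$, which satisfies $-\Delta Z\le h$ in $\R^N$. We set $\sigma:=\alpha/2$.

\begin{lemma}\label{green}
Let $0<\ell\le t\le t_0$ and $s\in[1,\infty]$.

a) For $h\in L^2(\Omega_t)\cap L^\infty(\Omega_t)$, we have $\|\GG h\|_\infty\le Ct^2\|h\|_\infty$ and $\|\GG h\|_{L^s(\Omega_t)}\le Ct^2\|h\|_s$.

b) For $0\le F\in L^1(\Omega_\ell)\cap L^\infty(\Omega_\ell)$, we have
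\[ \|\one_{\Omega_t}\GG F\|_{s,1,t}\le Ct^2(\ell/t)^\alpha\|F\|_{s,1,t}.\]
\end{lemma}

\begin{proof}
a) Let $0\le h\le1$ and $Z=\GG h$. By \eqref{3-4} and \eqref{3-6}, $m:=\sup_{\Omega_t}Z$ is finite. Testing the equation with $(Z-m)_+$ shows that $Z\le m$ in $\Omega$. Now \eqref{3-6}, with $Kt$ in place of $t$, gives $m\le CK^{-\alpha}(m+K^2t^2)$. For a large fixed $K$ and $t_0\le r_0/(10K)$, we obtain $m\le Ct^2$. The second estimate follows for $s=1$ by symmetry, and then for all $s$ by interpolation.

b) Let $b\ge0$ be bounded with compact support in $\R^N$, and put $Z:=\GG(\one_{\Omega_t}M_{1,t}b)$. By \eqref{3-6},
\[ Z\le C(\ell/t)^\alpha M_{1,5t}\big(\one_{\Omega_{5t}}Z+t^2b\big)\quad\text{in }\Omega_\ell .\]
By a), $\|\one_{\Omega_{5t}}Z\|_{s'}\le Ct^2\|b\|_{s'}$, where $s'$ is the conjugate exponent. Since $\GG$ and the averaging operators are symmetric,
\[ \int_{\R^N}b\,M_{1,t}(\one_{\Omega_t}\GG F)\,dx=\int_\Omega FZ\,dx\le Ct^2(\ell/t)^\alpha\|F\|_{s,1,5t}\|b\|_{s'}.\]
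The claim follows by duality and \eqref{2-1}.
\end{proof}

For an admissible function $\pp$ and $x\in\R^N$, let $c_{x,t}:=\pp(x)$ if $B(x,3t)\subset\Omega$, and $c_{x,t}:=0$ otherwise. For test functions supported in $B(x,2t)$, we may replace $\pp$ by $\pp-c_{x,t}$ in \eqref{3-5}. We define
\[ Q_t(x):=t^{-1}M_{2,2t}(\pp-c_{x,t})(x).\]

\begin{lemma}\label{harm}
Let $\pp$ be admissible, $p\in[2,\infty]$ and $0<\ell\le t\le t_0$. Then
\[ \|Q_t\|_p+\|\nabla\pp\|_{L^p(\Omega\setminus\Omega_t)}\le C(\ell/t)^\sigma\,\ell^{-1}\|\one_{\Omega_\ell}\pp\|_{p,2,t}.\]
\end{lemma}

\begin{proof}
For $\tau\le t$, put $\varphi_\tau:=-\Delta(\chi_\tau\pp)=-2\nabla\chi_\tau\cdot\nabla\pp-\pp\Delta\chi_\tau$. This function vanishes outside $\Omega_{\tau/2}\setminus\Omega_{\tau/4}$, and the interior estimates for harmonic functions give
\begin{equation}\label{3-7}
|\varphi_\tau|\le C\tau^{-2}M_{2,\tau}(\one_{\Omega_\tau}\pp).
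\end{equation}
In particular, $\varphi_\tau\in L^2\cap L^\infty$, and admissibility implies $\chi_\tau\pp=\GG\varphi_\tau$.

The Cauchy--Schwarz inequality for the positive operator $\GG$ and Lemma~\ref{green} a) yield $|\chi_\ell\pp|^2\le C\ell^2\GG(|\varphi_\ell|^2)$. By Lemma~\ref{green} b) with $s=p/2$ and by \eqref{3-7},
\[ \|\one_{\Omega_t}\chi_\ell\pp\|_{p,2,t}^2\le C\ell^2t^2(\ell/t)^\alpha\|\varphi_\ell\|_{p,2,t}^2\le C\ell^{-2}t^2(\ell/t)^\alpha\|\one_{\Omega_\ell}\pp\|_{p,2,t}^2 .\]
As $1-\chi_\ell$ vanishes outside $\Omega_\ell$, it follows that
\begin{equation}\label{3-8}
t^{-1}\|\one_{\Omega_t}\pp\|_{p,2,t}\le C(\ell/t)^\sigma\ell^{-1}\|\one_{\Omega_\ell}\pp\|_{p,2,t}.
\end{equation}

Next, consider the map $\varphi\mapsto(\nabla\GG\varphi)|_{\Omega\setminus\Omega_t}$ on functions which vanish outside $\Omega_{t/2}$. Its norm in $L^2$ is at most $Ct$ by \eqref{3-4}. The same holds in $L^\infty$ by Lemma~\ref{green} a) and the interior gradient estimate. Interpolation and \eqref{3-7} give
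\begin{equation}\label{3-9}
\|\nabla\pp\|_{L^p(\Omega\setminus\Omega_t)}\le Ct\|\varphi_t\|_p\le Ct^{-1}\|\one_{\Omega_t}\pp\|_{p,2,t}.
\end{equation}

Finally, if $B(x,3t)\subset\Omega$, then $c_{x,t}$ is the mean of $\pp$ over $B(x,2t)$ and Poincar\'e's inequality applies. Otherwise $\Omega\cap B(x,2t)\subset\Omega_{5t}$. Hence
\[ Q_t\le CM_{2,2t}(\one_{\Omega\setminus\Omega_t}\nabla\pp)+Ct^{-1}M_{2,5t}(\one_{\Omega_{5t}}\pp).\]
It remains to combine \eqref{3-9}, \eqref{3-8} for $t$ and for $5t$, and \eqref{2-1}.
\end{proof}

We can now estimate the boundary correction on scales above $\ell$. At this stage there is no restriction on $N$ or on $p\ge2$.

\begin{theorem}\label{large}
Let $p\in[2,\infty]$. There is $\lambda_0$ such that every admissible solution with $\lambda\in\Sigma_\vartheta$, $|\lambda|\ge\lambda_0$, satisfies
\begin{align}
\|E\|_{p,2,\ell}&\le C\|G\|_{p,2,\ell},\label{3-10}\\
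\|Q_t\|_p+\|\nabla\pp\|_{L^p(\Omega\setminus\Omega_t)}&\le C(\ell/t)^\sigma\|G\|_{p,2,\ell}\quad(\ell\le t\le t_0).\label{3-11}
\end{align}
\end{theorem}

\begin{proof}
Let $\ell\le t\le t_0$, and put $K:=t/\ell$, $X:=\|E\|_{p,2,t}$ and $Y:=\|G\|_{p,2,t}$. Both $X$ and $Y$ are finite because $E,G\in L^2(\Omega)$. Until $K$ is fixed, no constant depends on it.

\textbf{(i)} Let $y\in\Gamma$ and $B=B(y,2\ell)$. We insert in \eqref{3-5} the field $z$ from Lemma~\ref{div} a) with $\dv z=\one_B\pp$ in $\Omega$. This is allowed because test functions need not vanish on $\Gamma$. We obtain
\[ \ell^{-1}\|\pp\|_{L^2(\Omega\cap B)}\le C\|E+G\|_{L^2(\Omega\cap B)}.\]
Covering $\Omega_\ell$ by such balls with bounded overlap, we get $\ell^{-1}M_{2,t}(\one_{\Omega_\ell}\pp)\le CM_{2,5t}(E+G)$. So Lemma~\ref{harm} and \eqref{2-1} imply
\begin{equation}\label{3-12}
\|Q_t\|_p+\|\nabla\pp\|_{L^p(\Omega\setminus\Omega_t)}\le CK^{-\sigma}(X+Y).
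\end{equation}

\textbf{(ii)} Let $x\in\R^N$. Choose $\eta\in C_c^\infty(B(x,2t))$ with $0\le\eta\le1$, $\eta=1$ on $B(x,t)$ and $|\nabla\eta|\le2/t$. We insert $z=\eta^2v$ in \eqref{3-5}. Since $|v|\le\ell^2E$ and $|\nabla v|\le\ell E$, we have
\[ |a(v,z)-a(\eta v,\eta v)|\le C\frac{\ell^2}K\int_{B(x,2t)}E^2,\qquad |\dv z|\le C\frac{\ell^2}t(E+KG),\]
and $|F_0||z|+|F_1||\nabla z|\le C\ell^2GE$. Applying \eqref{3-3} to $\eta v$ and dividing by $\ell^2$, we find
\[ \int_{B(x,t)}E^2\le C\int_{B(x,2t)}\Big(K^{-1}E^2+t^{-1}|\pp-c_{x,t}|(E+KG)+GE\Big).\]
We divide by $|B(x,t)|$, use the Cauchy--Schwarz inequality, and take the $L^{p/2}$-norm in $x$. By \eqref{2-1} and \eqref{3-12}, the result is
\[ X^2\le C\big(K^{-1}X^2+K^{-\sigma}(X+Y)(X+KY)+XY\big).\]
Now fix $K$ with $C(K^{-1}+K^{-\sigma})\le\frac12$, and set $\lambda_0:=(K/t_0)^2$. Then $X\le C_KY$, and \eqref{3-10} follows from \eqref{2-1}. For general $t$, we have $X+Y\le C\|G\|_{p,2,\ell}$ by \eqref{2-1} and \eqref{3-10}, so \eqref{3-12} gives \eqref{3-11}.
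\end{proof}

On scales below $\ell$, the problem is essentially stationary. We quote the following special case of the results of Mitrea and Wright on the Poisson problem with Neumann conditions (\cite{MW12}, Section~10.6). The null space $\mathcal N$ of $a$ consists of the rigid motions if $\beta=1$, and of the constants otherwise.

\begin{theorem}\label{MW}
Let $\Omega^*\subset\R^N$ be a bounded Lipschitz domain with connected boundary. There is $q_0>\frac{2N}{N-1}$ such that the following holds for $r\in[2,q_0]$. For every bounded antilinear functional $\Phi$ on $H^1_{r'}(\Omega^*)$ which vanishes on $\mathcal N$, there are $w\in H^1_r(\Omega^*)$ and $\qq\in L^r(\Omega^*)$ with
\[ a(w,z)-(\qq,\dv z)=\Phi(z)\quad(z\in H^1_{r'}(\Omega^*)),\qquad\dv w=0,\]
and $\|w\|_{H^1_r}+\|\qq\|_r\le C\|\Phi\|$. Here the integrals are taken over $\Omega^*$.
\end{theorem}

To obtain uniform constants, we apply this theorem to a single domain which contains copies of all boundary patches of $\Omega$. Let $\{y_j\}$ be a maximal $r_0/4$-separated subset of $\Gamma$, with graph functions $h_j$. After a cut-off outside $|x'|\le r_0$, these are $3L$-Lipschitz and supported in $|x'|\le2r_0$. Choose disjoint balls $|x'-a_j|\le2r_0s_j$, $0<s_j\le1$, in the unit ball of $\R^{N-1}$, and set
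\[ h^*(x'):=\sum_js_jh_j\Big(\frac{x'-a_j}{s_j}\Big),\qquad\Omega^*:=\{|x'|<2,\ h^*(x')<x_N<3L+2\}.\]
Then every set $\Omega\cap B(y_j,r_0)$ is similar to $\Omega^*\cap B((a_j,0),s_jr_0)$. We fix $q_0>\frac{2N}{N-1}$ for this $\Omega^*$, so small that $\frac1{q_0}>\frac12-\frac1N$, and define
\[ I_\Omega:=\big\{p\in[2,\infty]:\tfrac1p>\tfrac1{q_0}-\tfrac1N\big\}.\]
Thus $I_\Omega=[2,\infty]$ if $N=2,3$, and $I_\Omega=[2,\frac{2N}{N-3}+\epsilon)$ with some $\epsilon>0$ if $N\ge4$.

\begin{lemma}\label{small}
Let $r\in[2,q_0]$ and $s\in[r,\infty]$ with $\frac1s>\frac1r-\frac1N$. Then every admissible solution with $\ell\le t_0$ satisfies
\[ M_{s,\ell}(\lambda v)+M_{r,2\ell}E\le C\Big(M_{2,4\ell}(E+|F_0|)+Q_{2\ell}+\ell^{-1}M_{r,4\ell}(|F_1|+|g|)\Big).\]
Consequently, for $p\in[r,\infty]$ and $|\lambda|\ge\lambda_0$,
\begin{equation}\label{3-13}
\|\lambda v\|_{p,s,\ell}\le C\|G\|_{p,r,\ell}.
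\end{equation}
\end{lemma}

\begin{proof}
We apply the Gagliardo--Nirenberg inequality $\|w\|_s\le C\|w\|_r^{1-\theta}\|w\|_{H^1_r}^\theta$ in $\Omega$, where $\theta=\frac Nr-\frac Ns<1$, to cut-offs of $v$. Doing the same for the pair of exponents $(2,r)$, we get
\begin{equation}\label{3-14}
M_{s,\ell}(\lambda v)\le CM_{r,2\ell}E,\qquad M_{r,3\ell}(\lambda v)\le CM_{2,4\ell}E.
\end{equation}
So it suffices to estimate $\nabla v$ in $L^r(B(x,2\ell))$, and we may assume $r>2$.

Let $w\in H^1_2(\Omega)$ and $\qq,\Phi_0,\Phi_1\in L^2(\Omega)$ vanish outside a compact subset of a ball of radius $\rho\le r_0/4$. Assume $a(w,z)-(\qq,\dv z)=(\Phi_0,z)+(\Phi_1,\nabla z)$ for all $z\in H^1_2(\Omega)$. We claim that
\begin{equation}\label{3-15}
\|\nabla w\|_r\le C\big(\rho^{1+\frac Nr-\frac N2}\|\Phi_0\|_2+\|\Phi_1\|_r+\|\dv w\|_r+\rho^{-1}\|w\|_r\big).
\end{equation}
This statement is invariant under similarities. If the ball meets $\Omega$, it lies in $\Omega$ or in some $B(y_j,3r_0/4)$. So it is enough to prove \eqref{3-15} in $\Omega^*$ for $\rho\le1$.

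There, since $\frac12<\frac1r+\frac1N<1$, the inequalities of Sobolev and H\"older bound the norm of $(\Phi_0,\cdot)$ on $H^1_{r'}(\Omega^*)$ by the first term on the right. Let $w_0$ be the gradient of the Newton potential of $\dv w$, so that $\dv w_0=\dv w$ and $\|w_0\|_{H^1_r}\le C\|\dv w\|_r$. The functional $a(w-w_0,\cdot)-(\qq,\dv\cdot)$ vanishes on $\mathcal N$. Let $w_1$ be the corresponding solution from Theorem~\ref{MW}. Testing with $w-w_0-w_1$ shows that this field belongs to the finite-dimensional space $\mathcal N$. Its gradient is therefore controlled by its $L^r$-norm, and \eqref{3-15} follows.

Now take $w=\eta v$ and $\qq=\eta(\pp-c_{x,2\ell})$, where $\eta\in C_c^\infty(B(x,3\ell))$ is a standard cut-off function with $\eta=1$ on $B(x,2\ell)$. Testing \eqref{3-5} with $\eta z$, we obtain the above equation with
\begin{align*}
|\Phi_0|&\le C\big(E+|F_0|+\ell^{-1}|F_1|+\ell^{-1}|\pp-c_{x,2\ell}|\big),\\
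|\Phi_1|+|\dv w|&\le C\big(|F_1|+|g|+\ell^{-1}|v|\big).
\end{align*}
The pointwise estimate follows from \eqref{3-15} with $\rho=3\ell$, divided by $\ell^{1+N/r}$, and from \eqref{3-14}. Taking $L^p$-norms and using Theorem~\ref{large} and \eqref{2-1}, we get \eqref{3-13}.
\end{proof}

We are now ready to prove our main theorem. For $p=\infty$, analytic semigroups are not required to be strongly continuous at $t=0$.

\begin{theorem}\label{main}
Let $\Omega\subset\R^N$ be a uniform Lipschitz domain, $\beta\in(-1,1]$ and $p\in I_\Omega$.

a) For every $\vartheta\in(0,\pi)$ there are $\lambda_0$ and $C$ such that \eqref{1-3} holds. Hence $-A_{p,\Omega}$ generates an analytic semigroup of angle $\frac\pi2$ in $J_p(\Omega)$, which is a $C_0$-semigroup if $p<\infty$.

b) Let $p<\infty$. For every $\omega\in(0,\frac\pi2)$ there is $\lambda_1>0$ such that $\lambda_1+A_{p,\Omega}$ has a bounded $H^\infty(\Sigma_\omega)$-calculus. In particular, this operator is $\mathcal R$-sectorial, and $A_{p,\Omega}$ has maximal $L^q$-$L^p$-regularity on finite time intervals for all $q\in(1,\infty)$.

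c) If $p<\infty$ and $\PP$ is bounded with respect to the $L^p$-norm, then a) and b) also hold for the conjugate exponent $p'$.
\end{theorem}

\begin{proof}
As $A$ is self-adjoint, we may assume $p>2$. Choose $r\in[2,q_0]$ with $r<p$ and $\frac1p>\frac1r-\frac1N$.

a) Let $f\in J_2(\Omega)\cap L^p(\Omega)$. We take $(u,\pp)$ from Lemma~\ref{press} and $u_1$ from Lemma~\ref{whole}, and put $v=v_\lambda:=u-u_1$, as in \eqref{1-4}. Then $\dv v=g:=-\dv u_1$, and the left-hand side of the first equation in \eqref{3-5} equals
\[ \Psi(z):=(f-\lambda u_1,z)-a(u_1,z).\]
If $z$ vanishes near $\Gamma$, integration by parts gives $\Psi(z)=\beta(g,\dv z)$. For general $z$, we therefore have
\[ \Psi(z)=\Psi\big((1-\chi_\ell)z\big)+\beta\big(g,\dv(\chi_\ell z)\big).\]
By the product rule, $(v,\pp)$ is an admissible solution with data satisfying $G\le CG_1$. Lemma~\ref{whole} yields
\begin{equation}\label{3-16}
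\|G\|_{p,r,\ell}\le C\|e^{-c\delta/\ell}f\|_{p,r,\ell}\le C\|f\|_p .
\end{equation}
Now \eqref{3-13} with $s=p$ gives $\|\lambda v\|_p\le C\|f\|_p$. The same bound holds for $\lambda u_1$ by \eqref{2-2}, and \eqref{1-3} is proved. For $p<\infty$, the domain of $A_{p,\Omega}$ is dense because $J_p(\Omega)$ is reflexive.

b) Let $m_\lambda:=\min\{\delta/\ell,\ell/\delta\}$. We first show that, for some $\epsilon>0$,
\begin{equation}\label{3-17}
\|m_\lambda^{-\epsilon}\lambda v_\lambda\|_p\le C\|G\|_{p,r,\ell}\le C\|m_\lambda^\epsilon f\|_p .
\end{equation}
The second inequality follows from \eqref{3-16} and \eqref{3-2}, since $r<p$ and $e^{-c\delta/\ell}\le C(\ell/\delta)^\epsilon m_\lambda^\epsilon$.

For the first one, choose $s>p$ with $\frac1s>\frac1r-\frac1N$. By \eqref{3-2} and \eqref{3-13},
\[ \|(\ell/\delta)^\epsilon\lambda v\|_p\le C\|\lambda v\|_{p,s,\ell}\le C\|G\|_{p,r,\ell},\]
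which settles the region $\Omega_{2\ell}$. Away from the boundary, we use that $(\lambda-\Delta)v=-\nabla\pp$ in $\Omega$. For $\ell\le t\le t_0$ and $\chi=\chi_{4t}$, this gives
\[ \chi v=R(\lambda)\Big(-\chi\nabla\pp-2\sum_j\partial_j(v\,\partial_j\chi)+v\Delta\chi\Big)\quad\text{in }\R^N.\]
By \eqref{2-2}, \eqref{3-11} and \eqref{3-13}, it follows that
\[ \|\lambda v\|_{L^p(\Omega\setminus\Omega_{2t})}\le C\|\nabla\pp\|_{L^p(\Omega\setminus\Omega_t)}+C\frac\ell t\|\lambda v\|_p\le C(\ell/t)^\sigma\|G\|_{p,r,\ell}.\]
We take $\epsilon<\sigma$, multiply by $(t/\ell)^\epsilon$ and sum over $t=2^k\ell\le t_0$, $k\ge0$. As $\delta\le1$, this proves \eqref{3-17}.

Now let $\vartheta=\pi-\frac\omega4$ and $\lambda_1=\lambda_0/\sin\frac\omega4$. Then $\lambda_1+A_{p,\Omega}$ is sectorial of angle at most $\frac\omega4$. For $\zeta$ on the contour $\gamma:=\partial\Sigma_{\omega/2}$, the number $\lambda=\lambda_1-\zeta$ lies in $\Sigma_\vartheta$, satisfies $|\lambda|\ge\lambda_0$, and has modulus comparable to $\lambda_1+|\zeta|$. Let $\varphi$ be bounded and holomorphic in $\Sigma_\omega$, with polynomial decay at $0$ and $\infty$. By \eqref{1-4},
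\[ \varphi(\lambda_1+A)f=r_\Omega\,\varphi(\lambda_1-\Delta)\,e_\Omega f-\frac1{2\pi i}\int_\gamma\varphi(\zeta)v_\lambda\,d\zeta .\]
By Mikhlin's theorem, the first term has $L^p$-norm at most $C\|\varphi\|_\infty\|f\|_p$. For the second term, note that for $b>0$ and $x\in\Omega$,
\[ \int_\gamma m_\lambda(x)^b\,\frac{|d\zeta|}{|\lambda|}\le C\int_0^\infty\min\{\tau,\tau^{-1}\}^b\,\frac{d\tau}\tau=C_b .\]
So for $h\in L^{p'}(\Omega)$, estimate \eqref{3-17}, H\"older's inequality and Fubini's theorem give
\begin{align*}
\int_\gamma|(v_\lambda,h)|\,|d\zeta|&\le C\Big(\int_\gamma\|m_\lambda^\epsilon f\|_p^p\,\frac{|d\zeta|}{|\lambda|}\Big)^{1/p}\Big(\int_\gamma\|m_\lambda^\epsilon h\|_{p'}^{p'}\,\frac{|d\zeta|}{|\lambda|}\Big)^{1/p'}\\
&\le C\|f\|_p\|h\|_{p'} .
\end{align*}
Hence $\|\varphi(\lambda_1+A)f\|_p\le C\|\varphi\|_\infty\|f\|_p$, and the calculus is bounded. As $J_p(\Omega)$ is a closed subspace of $L^p(\Omega)$, the remaining assertions follow from \cite{DHP03}, Section~4.

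c) Let $f\in J_2(\Omega)\cap L^{p'}(\Omega)$ and $h\in L^2(\Omega)\cap L^p(\Omega)$. Then
\[ \big((\lambda+A)^{-1}f,h\big)=\big(f,(\bar\lambda+A)^{-1}\PP h\big),\]
and the analogous identity holds for $\varphi(\lambda_1+A)$. So both estimates pass from $p$ to $p'$.
\end{proof}

\begin{remark}\label{rem}
a) For $\frac1p>\frac12-\frac1N$ we can take $r=2$, and Theorem~\ref{MW} is not needed.

b) Parts a) and b) of Theorem~\ref{main} go beyond \cite{Sh14} also for smooth boundaries. For instance, let $\kappa\in(\frac12,1)$ and $\Omega=\{\zeta\in\Sigma_{\pi/(2\kappa)}:\Re\zeta^\kappa>1\}\subset\C=\R^2$. The function $\Re\zeta^\kappa-1$ is harmonic, vanishes on $\Gamma$, and has its gradient in $L^p(\Omega)$ for $p>\frac2{1-\kappa}$. For these $p$, the weak Dirichlet problem is not uniquely solvable, but Theorem~\ref{main} applies.
\end{remark}

\section{The case of a bounded Lipschitz domain}

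We set $p_2:=\frac43$, and $p_N:=\max\{\frac32,\frac{2N}{N+3}\}$ for $N\ge3$.

\begin{theorem}\label{bdd}
Let $\Omega\subset\R^N$ be a bounded Lipschitz domain.

a) There is $\epsilon>0$ such that Theorem~\ref{main} a) and b) hold for all $p\in(p_N-\epsilon,2]\cup I_\Omega$. For these $p$, estimate \eqref{1-3} is valid for all $\lambda\in\Sigma_\vartheta$, so the semigroup is bounded analytic.

b) If $N=2,3$, the semigroup restricts to an analytic $C_0$-semigroup in $\{f\in C(\overline\Omega):\dv f=0\}$.
\end{theorem}

\begin{proof}
a) We apply Lemma~\ref{small} with $r=q_0$ and a fixed $\lambda$ to the solution from Lemma~\ref{press}. Covering $\Omega$ by finitely many balls, we obtain the embeddings
\begin{equation}\label{4-1}
D(A)\subset H^1_{q_0}(\Omega)\subset L^p(\Omega)\quad(p\in I_\Omega),
\end{equation}
which are continuous by the closed graph theorem. For $p\in I_\Omega$, $\lambda\in\Sigma_\vartheta$ with $0<|\lambda|\le\lambda_0$ and $u=(\lambda+A)^{-1}f$, they give
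\[ \|\lambda u\|_p\le C|\lambda|\big(\|u\|_2+\|Au\|_2\big)\le C\|f\|_2\le C\|f\|_p .\]
Next, $\PP=1-\nabla\Delta_D^{-1}\dv$, where $\Delta_D$ is the Dirichlet Laplacian. By \cite{JK95}, Theorem~0.5, this operator is bounded in $L^p(\Omega)$ for $2\le p<3+\epsilon$, and for $2\le p<4+\epsilon$ if $N=2$. The exponents below $2$ are now covered by the duality argument of Theorem~\ref{main} c).

b) Here $q_0>N$, so $D(A)\subset C(\overline\Omega)$ by \eqref{4-1}, and the space is invariant. Let $f\in H^1_{q_0}(\Omega)$ be solenoidal, and let $(u,\pp)$ be as in Lemma~\ref{press}. Then $(u-\lambda^{-1}f,\pp)$ is an admissible solution with right-hand side $-\lambda^{-1}a(f,z)$ and $g=0$. Hence $G\le C\ell|\nabla f|$, and \eqref{3-13} shows
\[ \|\lambda u-f\|_\infty\le C\ell^{1-N/q_0}\|\nabla f\|_{q_0}\to0\quad(\lambda\to+\infty).\]
By Lemma~\ref{div} c), the generator is densely defined in this space.
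\end{proof}

The lower bounds $\frac43$ and $\frac32$ cannot be improved. The proof uses the classical conical singularities of the Dirichlet problem, cf.\ \cite{JK95}.

\begin{theorem}\label{sharp}
Let $N\in\{2,3\}$ and $1<p<p_N$. Then there is a bounded Lipschitz domain in $\R^N$ in which \eqref{1-3} fails for every choice of $\beta$, $\vartheta$, $\lambda_0$ and $C$.
\end{theorem}

\begin{proof}
Let $\Omega$ be the unit ball with a closed circular cone with vertex $0$ removed. Let $\phi$ be the first Dirichlet eigenfunction of the corresponding part of the unit sphere, and write its eigenvalue as $\kappa(\kappa+N-2)$ with $\kappa>0$. As the aperture of the cone tends to zero, $\kappa\to\frac12$ if $N=2$, and $\kappa\to0$ if $N=3$. So we can arrange that $p(N-1+\kappa)<N$. The function
\[ \psi(x):=\big(|x|^{2-N-\kappa}-|x|^\kappa\big)\,\phi(x/|x|)\]
is harmonic in $\Omega$ and vanishes on $\Gamma\setminus\{0\}$, and both $\nabla\psi$ and $\psi/|x|$ belong to $L^p(\Omega)$. A cut-off near the vertex shows that $\psi$ lies in the closure of $C_c^\infty(\Omega)$ in $H^1_p(\Omega)$. Therefore $f:=\nabla\psi\ne0$ annihilates all bounded solenoidal fields. On the other hand, $f$ is solenoidal, and by Lemma~\ref{div} c) there are $f_n\in J_2(\Omega)$ with $f_n\to f$ in $L^p(\Omega)$.

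Let $\lambda>0$ and $h\in L^2(\Omega)$. By \eqref{4-1}, the solenoidal field $(\lambda+A)^{-1}\PP h$ is bounded. Hence
\[ \big((\lambda+A)^{-1}f_n,h\big)=\big(f_n,(\lambda+A)^{-1}\PP h\big)\to0 .\]
If \eqref{1-3} were true, the extension of $(\lambda+A)^{-1}$ to $J_p(\Omega)$ would map $f$ to zero for large $\lambda$. But this extension is injective, as noted after \eqref{1-3}.
\end{proof}

We close with the long-time behavior. Let $\Pi$ be the orthogonal projection onto $\ker A=\mathcal N$. As $A$ has compact resolvent, it has a smallest positive eigenvalue $\mu_1$.

\begin{corollary}
Let $\Omega$ and $p$ be as in Theorem~\ref{bdd} a), and let $(T(t))_{t\ge0}$ be the semigroup generated by $-A_{p,\Omega}$. Then
\[ \|T(t)f-\Pi f\|_p\le Ce^{-\mu_1t}\|f\|_p\quad(t\ge0,\ f\in J_p(\Omega)).\]
\end{corollary}

\begin{proof}
The projection $\Pi$ has a bounded integral kernel, so the estimate is clear for $t\le1$. Let $t\ge1$ and $p\ge2$. Since $T(1)$ maps $J_2(\Omega)$ into $D(A)$, \eqref{4-1} and the spectral theorem give
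\[ \|T(t)f-\Pi f\|_p\le C\|T(t-1)f-\Pi f\|_2\le Ce^{-\mu_1t}\|f\|_p .\]
The case $p<2$ follows by duality, as in Theorem~\ref{main} c).
\end{proof}

\end{document}
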